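\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{$K$-Unicast Wireless Networks:\\ Bounded Condensation and the Degrees-of-Freedom Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study layered single-antenna Gaussian networks with $K$ source-destination pairs, any number of hops, arbitrary connectivity, and generic constant channel gains. For $K=2$, the degrees-of-freedom region is known to be determined by a few simple features of the network graph. We prove an approximate counterpart for every $K$. For each $\ep>0$, every such network contains at most $f(K,\ep)$ \emph{key nodes} that determine its degrees-of-freedom region to within a factor $1-\ep$. The rest of the network enters only through reachability, which is recorded in a condensed network of bounded size. The result holds for arbitrary, possibly nonlinear, coding schemes. We also show that $f(K,\ep)$ relays per layer retain a fraction $1-\ep$ of the region, regardless of the number of layers. For fixed $K$ and $\ep$, the region can be approximated in polynomial time using a finite table. The achievability scheme lets a relay separate the signals it hears at a cost charged only to that relay, by having its neighbors transmit formal derivatives with respect to the channel gains.
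\end{abstract}

\section{Introduction}

Two kinds of wireless networks are well understood at high signal-to-noise ratio. With a single information flow, the cut-set bound gives the capacity of a Gaussian relay network up to a constant gap \cite{ADT}. With many flows and a single hop, interference alignment gives the degrees-of-freedom of the fully connected interference channel \cite{CJ,MGMK}.

Networks with several flows and several hops have proved much harder. Using aligned interference neutralization \cite{Gou} among other tools, Shomorony and Avestimehr \cite{SA} solved the layered case with two flows. For generic gains there are five degrees-of-freedom regions, and the graph determines which one occurs. Their schemes condense the network to a few key layers. They proposed more than two flows as the next step and identified its combinatorial complexity as the obstacle.

Related work has treated two-source X networks \cite{WGJ}, the fully connected $K\times K\times K$ network \cite{SAkkk}, and conditions for $K$ degrees-of-freedom when some of its links are missing \cite{SAgcs,SKJ}. For bidirected networks, the region is known within a factor $O(\log K)$ \cite{KV}. To our knowledge, no characterization, exact or to arbitrary accuracy, was available for arbitrary layered topologies with any $K\ge3$.

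There were reasons to doubt that one exists. In wireline networks, linear codes are insufficient \cite{DFZ}, solvability is undecidable \cite{Li}, and two flows of unbounded rate are as hard as any number of flows \cite{KATW}. At finite power, a Gaussian network can have an uncomputable capacity \cite{Wyd}. The positive results that we know for a bounded number of terminals concern more restricted objects: cuts \cite{KW,HLW}, multicast \cite{LSB}, scalar linear codes over a fixed field \cite{Iwama}, and relay selection for a single flow \cite{NOF,ESF}.

In this paper we show that condensation is possible for every number of flows, if an arbitrarily small loss is allowed. Given a set of key nodes, we form a condensed network by letting every other relay observe separately the signals of the key nodes that reach it. This is always an outer bound. We prove that a bounded number of well-chosen key nodes makes it tight to within a factor $1-\ep$. The bound depends on $K$ and $\ep$, and not on the depth, width or connectivity of the network.

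\vspace{2mm}
\noindent\emph{\bf Outline and main contributions:}
\vspace{1mm}

Section \ref{sec:def} defines the condensed network and states the results, and Section \ref{sec:over} gives the ideas of the proof. Section \ref{sec:outer} passes to a finite-field model and proves the outer bound. Section \ref{sec:boost} shows that individual relays can be given unlimited capacity for a small fraction of the time at a small total cost. Section \ref{sec:ach} uses this to run any code for the condensed network on the original one. It relies on a graph-theoretic lemma, proved in Section \ref{sec:key}, which finds the key nodes. Section \ref{sec:concl} discusses what remains open.

\section{Definitions and Main Results}\label{sec:def}

A \emph{layered $K$-unicast network} is a directed graph $G=(V,E)$ whose nodes are partitioned into layers $V_1,\dots,V_r$, with every edge going from one layer to the next. The sources form $V_1=\{s_1,\dots,s_K\}$ and the destinations form $V_r=\{d_1,\dots,d_K\}$. We write $\ell(v)$ for the layer of $v$. Paths are directed and may consist of one node, and disjoint means vertex-disjoint.

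Node $v$ receives
\[
Y_v[m]=\sum_{u:(u,v)\in E}h_{uv}X_u[m]+Z_v[m],
\]
where the noises are independent standard Gaussians. The real gains $h_e$ are constant and known to all nodes. Every transmitter has expected average power at most $P$, and relays are strictly causal. The messages are independent and uniform, and $d_i$ must decode the message of $s_i$ with vanishing error probability. ``Almost all gains'' refers to Lebesgue measure.

\begin{definition}
The degrees-of-freedom region $\D(G)$ is the set of $D\in\mathbb R_+^K$ such that, for every $\delta>0$ and all large $P$, the rates $(D_i-\delta)^+\frac12\log P$ are achievable.
\end{definition}

\noindent\emph{Remark:} By Lemma \ref{lem:model} below, $\D(G)$ is the same for almost all gains, and it agrees with the definition by limits of weighted sum rates used in \cite{SA}.

\begin{definition}
A \emph{key set} is a set $F\subset V$ containing all sources and destinations. For $v\notin F$, let $A_F(v)$ be the set of $a\in F$ from which there is a path to $v$ containing no other node of $F$. Let $T_F(v)$ be the set of out-neighbors of $v$ in $F$. The pair $(A_F(v),T_F(v))$ is the \emph{type} of $v$. From each type $(A,T)$ we select $|T|$ nodes, or all of them if there are fewer. The selected nodes are the \emph{helpers}.
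\end{definition}

\begin{definition}
The \emph{condensed network} $G_F$ consists of the key nodes and the helpers. A key node hears its in-neighbors among these nodes, with the original gains, on one noisy antenna. A helper $v$ has a separate receive antenna for each $a\in A_F(v)$, on which it observes $X_a$ plus independent standard Gaussian noise. Every node has one transmit antenna.
\end{definition}

The network $G_F$ has at most $|F|+|F|4^{|F|}$ nodes and is computed from $G$ by reachability tests. In both $G$ and $G_F$, each antenna hears a single earlier layer. By pipelining, we may therefore use \emph{block codes}, in which each relay sends a function of its entire received blocks. In particular, $\D(G_F)$ does not depend on the layer numbers.

\vspace{1mm}
\noindent{\bf Example 1.} Let $K=2$. Suppose both sources feed one relay $v$, which feeds $m\ge2$ relays, each heard by both destinations. If $F$ contains only the sources and destinations, then $G_F$ has two helpers that observe both sources. Zero-forcing gives it two degrees-of-freedom. After $v$ is added to $F$, the helpers observe only $X_v$, and $G_F$ has one degree-of-freedom, as $G$ does.
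\vspace{1mm}

We can now state the results.

\begin{theorem}[Condensation]\label{th:cond}
For every $K$ and $\ep\in(0,1)$ there is an integer $f(K,\ep)$ such that the following hold for every layered $K$-unicast network $G$ and almost all gains.
\begin{itemize}
\item[A)] Every key set $F$ satisfies $\D(G)\subset\D(G_F)$.
\item[B)] Some key set $F$ with $|F|\le f(K,\ep)$ satisfies
\[
(1-\ep)\,\D(G_F)\subset\D(G).
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Simplification]\label{th:simp}
For every $K$ and $\ep\in(0,1)$ there is an integer $f(K,\ep)$ such that every layered $K$-unicast network $G$ has an induced subnetwork $G'$ with at most $f(K,\ep)$ nodes per layer and, for almost all gains,
\[
(1-\ep)\,\D(G)\subset\D(G').
\]
\end{theorem}

\begin{theorem}[Computation]\label{th:alg}
For every fixed $K$ and $\ep>0$ there is a polynomial-time algorithm that, given the graph of a layered $K$-unicast network, outputs a rational polytope $\mathcal Q$ with
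\[
\D(G)\subset\mathcal Q\subset\D(G)+[0,\ep]^K
\]
for almost all gains.
\end{theorem}

The algorithm uses a finite table that depends on $K$ and $\ep$. We do not claim that this table can be computed from $K$ and $\ep$, and our proof gives no explicit bound on $f$.

\section{Proof overview}\label{sec:over}

We first replace the Gaussian network by a deterministic one over a large finite field. There, a non-key node always sends a function of the signals of the key nodes that reach it. This gives part (A) of Theorem \ref{th:cond}.

For part (B), we must carry the signal of each key node to the helpers that need it. We call a node \emph{boosted} if it has unlimited capacity. We show that if every node is boosted for a fraction $\ep$ of the time, then the loss is $O(K\ep)$. Different nodes may be boosted at different times, so the losses do not add up over the nodes of a hop.

It would thus be enough to find many nearly disjoint ways of connecting the key nodes to the helpers. This fails along long, thin stretches of the network. We place small cuts of these stretches in the key set and carry their signals on disjoint paths, called \emph{wires}. Along most of a wire, the relays just forward what they receive, and the resulting interference is undone in short boosted parts.

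Each new key node creates new connections to be served, and these may call for further key nodes. The main work is to stop this process after boundedly many steps. We show that a stretch which can feed back into itself at all scales can be crossed cheaply. The remaining stretches can be put in an order in which each depends only on earlier ones. A minimax argument and a shifting argument in the manner of Baker \cite{Baker} then produce a bounded schedule.

\section{Condensed networks as outer bounds}\label{sec:outer}

Choose a prime $p$ and pairwise coprime integers $N_e\ge2$, one for each edge that carries a gain $h_e$. Let $\alpha_e$ have degree $N_e$ over $\F_p$, and let $\F=\F_p(\alpha_e:e\in E)$. Let $\mathcal P$ be the space of polynomials over $\F_p$ in variables $z_e$, of degree less than $N_e$ in each $z_e$. Since $[\F:\F_p]=\prod_eN_e$, evaluation at $\alpha$ is a bijection from $\mathcal P$ to $\F$. In particular, no nonzero multilinear polynomial over $\F_p$ vanishes at $\alpha$.

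In the \emph{field network}, nodes send elements $x_u\in\F$ and $v$ receives $\sum_u\alpha_{uv}x_u$. In the \emph{polynomial network}, nodes send elements $x_u\in\mathcal P$ and $v$ receives the polynomial $\sum_uz_{uv}x_u$. In both, a helper observes $x_a$ exactly for each $a\in A_F(v)$. We use deterministic block codes with vanishing error and measure rates in units of $\log|\F|$. The polynomial network can simulate the field network by evaluating at $\alpha$.

\begin{lemma}\label{lem:model}
For a layered or condensed network and almost all gains, the following are equivalent.
\begin{itemize}
\item[(a)] $D$ belongs to the degrees-of-freedom region.
\item[(a$'$)] For every $\delta>0$, the rates $(D_i-\delta)^+\frac12\log P$ are achievable for arbitrarily large $P$.
\item[(b)] For every $\delta>0$ there is $N$ such that, for all pairwise coprime $N_e\ge N$ and all sufficiently large $p$, the tuple $(D-\delta)^+$ is achievable in the field network.
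\item[(c)] For every $\delta>0$ and $N$, the tuple $(D-\delta)^+$ is achievable in the polynomial network for some $N_e\ge N$ and $p\ge N$.
\end{itemize}
\end{lemma}

The proof, in the Appendix, combines real interference alignment \cite{MGMK} with its dual. Other comparisons of Gaussian and deterministic networks appear in \cite{ADT,AK}.

A network that uses only some of the edges of $G$, such as $G_F$ or a subnetwork, has its gains in a subfield $\F'\subset\F$. One use over $\F$ is the same as $[\F:\F']$ uses over $\F'$. We therefore work over $\F$ throughout.

A \emph{relaxed code for $F$} is a field code on $G$ in which key nodes obey the usual rules, while each $v\notin F$ may send any function of $(x_a)_{a\in A_F(v)}$.

\begin{lemma}\label{lem:relax}
If $F\subset F^*$ are key sets, every field code for $G_{F^*}$ yields a field code for $G_F$ with the same length, message sets and error probability.
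\end{lemma}

\begin{IEEEproof}
A code for $G_{F^*}$ is a relaxed code for $F^*$ in which the discarded nodes are silent. We show by induction on the layer that it is relaxed for $F$. The signal of $v\notin F$ is a function of the signals of its in-neighbors if $v\in F^*$, and of $A_{F^*}(v)$ otherwise. Each such node $u$ either lies in $A_F(v)$, or lies outside $F$ and satisfies $A_F(u)\subset A_F(v)$. Hence $x_v$ is a function of $(x_a)_{a\in A_F(v)}$.

Now consider a type $(A,T)$ for $F$ with more than $|T|$ nodes. Their total contribution to the signals received by $T$ is a function of $(x_a)_{a\in A}$. The matrix of gains from the $|T|$ helpers to $T$ is invertible, because its determinant is a nonzero multilinear polynomial in $\alpha$. The helpers can therefore produce the same contribution by themselves. Doing this for every type leaves the signals of all key nodes unchanged.
\end{IEEEproof}

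\vspace{1mm}
Taking $F^*=V$, we see that (b) for $G$ implies (c) for $G_F$. This proves part (A) of Theorem \ref{th:cond}.

\section{Networks with boosted nodes}\label{sec:boost}

A hop with generic gains can deliver extra linear combinations, with coefficients of our choice, without disturbing the ordinary superposition.

\begin{lemma}\label{lem:deriv}
Fix matrices $L_e\in\F^{n'\times n}$ for the edges of one hop, and suppose each transmitter $u$ holds $x_u\in\F^n$. In $n+n'$ uses of the polynomial network, every receiver $v$ can obtain both
\[
\sum_u\alpha_{uv}x_u\quad\text{and}\quad\sum_uL_{uv}x_u,
\]
where the sums are over its in-neighbors.
\end{lemma}

\begin{IEEEproof}
Let $\tilde x_u\in\mathcal P^n$ represent $x_u$, and let $\partial_e$ be the formal derivative in $z_e$. First, $u$ sends $\tilde x_u$, and $v$ receives $y=\sum_uz_{uv}\tilde x_u$. Its value at $\alpha$ is the first sum. Next, $u$ sends the polynomials representing
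\[
x_u'=\sum_eL_e\,(\partial_e\tilde x_u)(\alpha)\in\F^{n'},
\]
where $e$ ranges over all edges of the hop. Thus $v$ obtains $\sum_u\alpha_{uv}x'_u$. By the product rule,
\[
\sum_eL_e\,(\partial_ey)(\alpha)=\sum_u\alpha_{uv}x'_u+\sum_uL_{uv}x_u.
\]
Node $v$ computes the left side from $y$ and subtracts.
\end{IEEEproof}

\begin{definition}
In the field network with a set $B$ of \emph{boosted} nodes, each $v\in B$ additionally learns the block sent by each of its in-neighbors, and everything known to each of its in-neighbors in $B$.
\end{definition}

\begin{lemma}\label{lem:boost}
Consider $M$ field codes of length $n$, with boosted sets $B_1,\dots,B_M$ and with message sets of size at most $|\F|^n$. If every node lies in at most $\ep M$ of the sets $B_j$, then all $M$ codes can be run in at most $(1+3K\ep)Mn$ uses of the polynomial network, with no boosting.
\end{lemma}

\begin{IEEEproof}
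Everything in code $j$ is a function of its message tuple, which takes at most $|\F|^{Kn}$ values. So the knowledge of any node in that code can be described by $Kn$ symbols. Let $x_u$ consist of the $M$ blocks that $u$ sends, followed by this description for each $j$ with $u\in B_j$. After padding, it has length $Mn+\lfloor\ep M\rfloor Kn$. The first sum in Lemma \ref{lem:deriv} contains the ordinary received blocks of all $M$ codes.

If $v\in B_j$, then $v$ must also learn a vector made of segments of the $x_u$ of its in-neighbors. This vector takes at most $|\F|^{Kn}$ values. A uniformly random linear map into $\F^{2Kn}$ identifies any two given values with probability $|\F|^{-2Kn}$, so some linear map is injective on all of them. The image of the vector is a sum of linear functions of the individual $x_u$. Stacking these maps over the $j$ with $v\in B_j$ defines matrices $L_{uv}$ with $n'=2Kn\lfloor\ep M\rfloor$ rows. We apply Lemma \ref{lem:deriv} to each hop in turn.
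\end{IEEEproof}

\section{Achieving the degrees-of-freedom of a condensed network}\label{sec:ach}

\subsection{Modes of operation}

\begin{definition}\label{def:mode}
A \emph{mode} consists of a key set $F$, its helpers, and the following.
\begin{itemize}
\item[M1.] Pairwise disjoint paths $W_a$, $a\in F$, called \emph{wires}, where $W_a$ starts at $a$.
\item[M2.] For each helper $v$ and each $a\in A_F(v)$, a \emph{delivery path} from a node of $W_a$ to $v$.
\item[M3.] Disjoint intervals of layers $[\ell,\ell']$, each with a marked layer $\ell<\ell''<\ell'$. They contain no key node, helper, last node of a wire, or first node of a delivery path. Say that $W$ \emph{contacts} $W'$ if there is an edge from $W$ to $W'$ within $[\ell,\ell'']$. Whenever a sequence of contacts leads from $W$ to $W'$, there must be a path of wire nodes from $W$ in layer $\ell''$ to $W'$ in layer $\ell'$.
\end{itemize}
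The mode boosts all nodes of delivery paths other than their first nodes. It also boosts all nodes of wires other than their first nodes and those strictly between some $\ell$ and its $\ell''$. Its \emph{support} consists of the helpers, wires and delivery paths.
\end{definition}

The support is a union of paths whose number is bounded in terms of $|F|$.

\begin{lemma}\label{lem:mode}
Given a mode, every field code for $G_F$ can be run on the subnetwork induced by its support, with the nodes of the mode boosted as in Definition \ref{def:mode}.
\end{lemma}

\begin{IEEEproof}
Key nodes and helpers send their blocks from the code. In each interval of M3, the node of $W_a$ in layer $\ell$ sends $x_a$, and the wire nodes strictly between $\ell$ and $\ell''$ forward what they receive. All other nodes are silent. Since the intervals contain no key node or helper, key nodes receive exactly what they receive in $G_F$. For the same reason, wire nodes in layers $\ell+1,\dots,\ell''$ hear only wire nodes.

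We check by induction on the layer that every node of $W_a$ outside the intervals, or in an end layer of one, knows $x_a$. The successor of $a$ is boosted and overhears $x_a$, and boosted nodes pass it on.

It remains to cross an interval. Let $\mathcal A$ consist of $W_a$ and the wires from which contacts lead to $W_a$. No wire outside $\mathcal A$ contacts a wire in $\mathcal A$. So the blocks received on $\mathcal A$ in layer $\ell''$ are obtained from those sent on $\mathcal A$ in layer $\ell$ by a product of square matrices of gains. Each has a nonzero diagonal, so its determinant is a nonzero multilinear polynomial in $\alpha$. By M3, the node of $W_a$ in layer $\ell'$ learns all these received blocks. It inverts the product and recovers $x_a$.

Finally, the delivery paths give each helper $v$ the blocks $x_a$, $a\in A_F(v)$, from which it computes its own block.
\end{IEEEproof}

\subsection{Scheduling the modes}

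The next lemma is purely graph-theoretic and is proved in Section \ref{sec:key}. Lists may contain repetitions.

\begin{lemma}\label{lem:key}
For every $K$, $w$ and $\ep>0$ there is an integer $f$ with the following property. Let $G$ be a layered $K$-unicast network, $U$ a union of at most $w$ paths, and $\lambda$ a probability distribution on the layers. Then there are a nonempty list of at most $f$ modes, each with at most $f$ key nodes, and a step function $\phi:\{1,\dots,r\}\to[0,1]$ with at most $f$ steps, such that
\begin{itemize}
\item[(i)] each $u\in U$ is boosted in at most a fraction $\phi(\ell(u))$ of the modes;
\item[(ii)] $\sum_\ell\lambda(\ell)\phi(\ell)\le\ep$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:sched}
For every $K$ and $\ep\in(0,1)$, every layered $K$-unicast network has a list of modes in which each node is boosted in at most a fraction $6\ep$ of the modes. The length of the list and the sizes of its key sets are bounded in terms of $K$ and $\ep$.
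\end{lemma}

\begin{IEEEproof}
First fix $U$ as in Lemma \ref{lem:key}. We may lower $\phi$ on each step to the largest fraction that actually occurs there. This leaves finitely many pairs of a list and a function $\phi$. By the minimax theorem, there is a random such pair with $\mathbb E\phi(\ell)\le\ep$ for every layer $\ell$.

Write $\phi=\phi^+-\phi^-$, where $\phi^\pm$ are nondecreasing with values in $[0,f]$. For each sign, split the layers into at most $f/\ep+1$ intervals on which $\mathbb E\phi^\pm$ varies by at most $\ep$. Take $m$ independent samples, where $m$ depends only on $f$ and $\ep$. By Chebyshev's inequality, with positive probability the sample means of $\phi^\pm$ are within $\ep$ of their expectations at all endpoints of these intervals. By monotonicity, they are then within $2\ep$ at every layer. So the sample mean of $\phi$ is at most $5\ep$ everywhere.

Repeat the sampled lists to a common length and concatenate them. This gives a list of bounded length in which each node of $U$ is boosted in at most a fraction $5\ep$ of the modes.

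Now let $U_1=\emptyset$. In round $j=1,\dots,\lceil1/\ep\rceil$, construct such a list for $U_j$, and let $U_{j+1}$ be the union of $U_j$ and the supports of its modes. Each $U_j$ is a union of boundedly many paths. A node is not boosted before the first round in which it belongs to a support. In each later round it is boosted in at most a fraction $5\ep$ of the modes. Giving the rounds equal weight proves the lemma.
\end{IEEEproof}

\subsection{Proofs of the theorems}

Take the list from Lemma \ref{lem:sched}. Let $F^*$ be the union of its key sets, and let $G'$ be the subnetwork induced by the union of its supports. Both $|F^*|$ and the number of nodes per layer of $G'$ are bounded in terms of $K$ and $\ep$.

Let $D\in\D(G_{F^*})$ and $\delta>0$. By Lemma \ref{lem:model}(b), for large $N_e$ and $p$ there are field codes for $G_{F^*}$ with rates approaching $(D-\delta)^+$ and vanishing error. Achievable rates are at most one, so we may take message sets of size at most $|\F|^n$. By Lemma \ref{lem:relax}, each such code gives a code for $G_F$ for every key set $F$ in the list. By Lemma \ref{lem:mode}, these codes run on $G'$ with boosting. Lemma \ref{lem:boost} removes the boosting, and Lemma \ref{lem:model}(c) gives
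\[
\frac{1}{1+18K\ep}\,\D(G_{F^*})\subset\D(G')\subset\D(G)\subset\D(G_{F^*}).
\]
After renaming $\ep$, this proves Theorems \ref{th:cond} and \ref{th:simp}.

For Theorem \ref{th:alg}, assume $\ep<1$ and put $f=f(K,\ep/2)$. Up to isomorphism there are finitely many condensed networks with at most $f$ key nodes. Their regions are convex, downward closed subsets of $[0,1]^K$. For each region $\D$, store a rational polytope between $\D$ and $\D+[0,\ep/2]^K$. The algorithm enumerates the key sets with $|F|\le f$, computes each $G_F$, and intersects the corresponding polytopes. Parts (A) and (B) of Theorem \ref{th:cond} give the two inclusions. \hfill\IEEEQED

\section{Finding the key nodes}\label{sec:key}

We now prove Lemma \ref{lem:key}. Suppose that it fails for some $K$, $w$ and $\ep_0$, and put $\ep=\ep_0/9$. For each $k$, choose $(G_k,U_k,\lambda_k)$ for which $f=k$ does not work.

\subsection{The limit network}

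Fix a nonprincipal ultrafilter and pass to the ultraproduct, as is done for hypergraphs in \cite{ES}. A node, layer, path or interval of layers now means a sequence of such objects, one from each $G_k$. A relation among finitely many of them holds if it holds for almost all $k$. The \emph{weight} of an interval is the limit of its $\lambda_k$-measures along the ultrafilter. The word ``finite'' keeps its ordinary meaning.

We will construct a finite list of modes, each with finitely many key nodes, and a function $\phi$ with finitely many steps. They will satisfy (i), and the sum in (ii) will be at most $8\ep$ in the limit. They therefore give a solution of bounded size for almost all $k$, which is a contradiction.

At most countably many single layers have positive weight; call them \emph{atoms}. Choose a finite set of \emph{heavy} layers, including the first and last, so that the remaining atoms have total weight at most $\ep$. Let $H$ consist of the sources, the destinations, and the finitely many nodes of $U$ in heavy layers. From now on, \emph{all paths avoid $H$, except possibly at their first node}. The set $U\setminus H$ is a union of finitely many paths $\Pi_1,\Pi_2,\dots$, which we call \emph{chains}.

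The \emph{position} $t(\ell)$ of a layer is the weight of $[1,\ell]$ minus the total weight of the atoms in $[1,\ell]$. We write $t(v)=t(\ell(v))$. Positions are nondecreasing and are dense in an interval $[0,\tau]$ with $\tau\le1$. Indeed, suppose they missed an interval of length $\eta$. Remove finitely many atoms so that the rest weigh at most $\eta/3$. The remaining cumulative weight would then jump by at least $2\eta/3$ at a single layer, which is impossible.

When we speak of the length or interior of an interval of layers, we mean its interval of positions. Lebesgue measure is denoted by $|\cdot|$. If a step function $0\le\phi\le1$ vanishes on the heavy layers, then
\begin{equation}\label{eq:int}
\lim_k\sum_\ell\lambda_k(\ell)\phi(\ell)\le\int_0^\tau\phi+\ep .
\end{equation}

Let $Z\subset[0,\tau]$ be measurable, let $X$ be a node or a wire, and let $v$ be a node. Define the \emph{cost}
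\[
\gamma_Z(X,v)=\inf\int_{[0,\tau]\setminus Z}\phi .
\]
The infimum is over nonempty finite lists of paths from $X$ to $v$, and step functions $\phi\ge0$ such that each $u\in U\setminus H$ lies on at most a fraction $\phi(\ell(u))$ of the paths.

Concatenating lists shows that cost obeys the triangle inequality. If there is a path from $x$ to $v$, then $\gamma_Z(x,v)\le|[t(x),t(v)]\setminus Z|$. A path with no interior node in $U$ has cost zero.

\subsection{Local structure}

Fix countably many layers with dense positions, and let $J$ range over the intervals between them. For a set $c$ of chain indices, let $\Pi_c=\bigcup_{i\in c}\Pi_i$. We define four kinds of objects.

\begin{itemize}
\item $R_{ij}$ is the closed set of positions every neighborhood of which contains a path from $\Pi_i$ to $\Pi_j$.
\item $S_i$ is the set of $t$ such that, for every $\theta>0$, there are $u,v\in\Pi_i$ with $t(u)<t<t(v)<t(u)+\theta$ and
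$\gamma_\emptyset(u,v)\le\theta\,(t(v)-t(u))$. It is a countable intersection of open sets.
\item A \emph{jump} is a path from $u\in\Pi_c$ to $v\in\Pi_c$ with no interior node in $U$. The open set $\Omega_{J,c}$ is the union of the intervals $(t(u),t(v))$ over all jumps within $J$.
\item $G_{J,c}$ is the graph induced by the nodes on paths within $J$ from $\Pi_c$ to $\Pi_c$. For an interval $I\subset J$, let $\kappa_{J,c}(I)\in\mathbb N\cup\{\infty\}$ be the maximum number of disjoint paths in $G_{J,c}$ that \emph{cross} $I$, from its first layer to its last. This number can only grow as $I$ shrinks. Let $\kappa_{J,c}(t)$ be its supremum over the $I$ with $t$ in their interior. The sets $\{t:\kappa_{J,c}(t)\le k\}$ are closed in the interior of $J$.
\end{itemize}

\begin{claim}\label{cl:slack}
If $x$ precedes $y$ on $\Pi_i$ and $[t(x),t(y)]\setminus Z\subset S_i$, then $\gamma_Z(x,y)=0$.
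\end{claim}

\begin{IEEEproof}
Fix $\theta>0$. By Vitali's covering theorem, finitely many disjoint intervals $[t(u),t(v)]\subset(t(x),t(y))$, as in the definition of $S_i$, cover all but measure $\theta$ of $S_i\cap(t(x),t(y))$. Crossing them costs at most $\theta$ in total. Following $\Pi_i$ between them also costs at most $\theta$.
\end{IEEEproof}

\vspace{1mm}
We have defined countably many measurable sets of positions. Call $t\in(0,\tau)$ \emph{regular} if it is not the position of an endpoint of a chain and, for each of these sets, it is a Lebesgue density point of the set or of its complement, whichever contains it. Almost every $t$ is regular.

Fix a regular $t$. Among the chains that pass through position $t$, write $i\to j$ if $t\in R_{ij}$. The strongly connected components of this relation are the \emph{classes}. Choose $J$, with $t$ in its interior, so short that every chain meeting $J$ crosses it, and $J$ contains a path from $\Pi_i$ to $\Pi_j$ only if $i\to j$.

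Within $J$, every path meets the classes in topological order. In particular, the graphs $G_{J,c}$ of different classes are disjoint, and each node of $G_{J,c}$ outside $U$ lies on a jump within $J$. Call a class $c$ \emph{slack} if $t\in S_i$ for some $i\in c$, and \emph{tight} otherwise.

\begin{claim}\label{cl:tight}
If $J$ is short enough, every tight class $c$ satisfies $t\notin\Omega_{J,c}$ and $\kappa_{J,c}(t)<\infty$.
\end{claim}

\begin{IEEEproof}
Take $i\in c$ and a number $\theta$ witnessing $t\notin S_i$. Let $\eta$ be much smaller than $\theta$. The position $t$ is a density point of the sets $R_{jj'}$ that contain it. So for all small $\rho$, every interval of length $\eta\rho$ within distance $2\rho$ of $t$ contains a path from any chain of $c$ to any other.

Suppose a jump of small length $\rho$ spans $t$. Extend it by at most $\eta\rho$ at each end to a path from $\Pi_i$ to $\Pi_i$. Its cost is at most $2\eta\rho$, contrary to the choice of $\theta$. So we may shrink $J$ to obtain $t\notin\Omega_{J,c}$.

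Now $t$ is a density point of the complement of $\Omega_{J,c}$. For small $\rho$, every interval of length $\eta\rho$ within distance $2\rho$ of $t$ therefore contains a point outside $\Omega_{J,c}$. Hence a node of $G_{J,c}$ within distance $3\rho/2$ of $t$ is reached from $\Pi_c$, and reaches $\Pi_c$, within distance $\eta\rho$.

Suppose $\kappa_{J,c}(t)=\infty$. For small $\rho$, an interval with end positions within $\eta\rho$ of $t\pm\rho$ is crossed by $\lceil1/\eta\rceil$ disjoint paths of $G_{J,c}$. Extend all of them, by $O(\eta\rho)$ at each end, to paths between two fixed nodes of $\Pi_i$. Take $\phi=\eta$ on the interval and $\phi=1$ on the extensions. The cost is $O(\eta\rho)$, again contrary to the choice of $\theta$.
\end{IEEEproof}

\vspace{1mm}
Fix such a $J$ for each regular $t$. All sufficiently short intervals $I\subset J$ with $t$ in their interior satisfy $\kappa_{J,c}(I)=\kappa_{J,c}(t)$ for every tight class $c$. Moreover, all but a fraction $\ep$ of their positions $s$ \emph{agree with $t$}, in the following sense:
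\begin{itemize}
\item $s$ lies in every $R_{ij}$ and every $S_i$ that contains $t$;
\item $s\notin\Omega_{J,c}$ and $\kappa_{J,c}(s)\le\kappa_{J,c}(t)$ for every tight class $c$.
\end{itemize}
By Vitali's theorem, finitely many such intervals, with disjoint sets of positions, cover all but measure $\ep$ of $[0,\tau]$. Call them \emph{windows}. Each window comes with its own $t$, $J$ and classes. Let $Z_0$ consist of the positions outside the interiors of the windows, and the positions in a window that do not agree with its $t$. Then $|Z_0|\le2\ep$.

\begin{claim}\label{cl:move}
Let $c$ be a class of a window $I$, and let $v\in\Pi_c\cap I$. Let $x\in\Pi_c\cap I$ or, if $c$ is tight, $x\in G_{J,c}\cap I$. If $t(x)<t(v)$ and $|[t(x),t(v)]\setminus Z_0|>0$, then there is a path from $x$ to $v$.
\end{claim}

\begin{IEEEproof}
Choose $|c|+1$ distinct positions in $(t(x),t(v))\setminus Z_0$. If $x\notin\Pi_c$, then $x$ lies on a jump. The first chosen position is outside $\Omega_{J,c}$, so this jump ends no later than that position. Near each of the others we can pass from $\Pi_i$ to $\Pi_j$ for any $i\to j$. This suffices to reach the chain containing $v$.
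\end{IEEEproof}

\subsection{Key nodes and wires}

A \emph{block} is a set $\Pi_c\cap I$, where $I$ is a window and $c$ is one of its classes. Order the blocks by window and, within a window, in a topological order of the classes. Every path meets the blocks in this order.

Start with $F=H$, with the trivial wires $W_a=\{a\}$, and with $Z=Z_0$. We process the blocks in order. For a slack block we do nothing. For a tight block $\Pi_c\cap I$, put $k=\kappa_{J,c}(I)$ and proceed as follows.

\emph{1) Cells.} For each current key node $a$, let $E_a$ be the closure of
\[
\{t(x):x\in\Pi_c\cap I,\ \gamma_Z(W_a,x)=0\}.
\]
Choose positions $\sigma_1<\dots<\sigma_q$ in $I\setminus Z_0$. They divide $I$ into closed \emph{cells}. Let $E_a^+$ be the union of the cells that meet $E_a$.

We can make all the measures $|E_a^+\setminus(E_a\cup Z_0)|$ as small as we wish. To see this, take the first $q$ terms of a sequence dense in $I\setminus Z_0$. Almost every point of $I\setminus(E_a\cup Z_0)$ is approached from both sides by the sequence and has positive distance from $E_a$. It therefore lies outside $E_a^+$ for large $q$, and dominated convergence applies.

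\emph{2) Zones.} Choose disjoint intervals of layers $I_j\subset I$ with $\sigma_j$ in their interiors. Make these \emph{zones} so short that a cell, extended by its adjacent zones, meets a set $E_a$ only if the cell itself does. Add the zones and all the sets $E_a^+\setminus E_a$ to $Z$. We choose cells and zones so that, over all blocks, $|Z|$ grows by at most $\ep$.

\emph{3) Cuts.} Take $k$ disjoint paths of $G_{J,c}$ crossing $I$. Since $\kappa_{J,c}(I_j)\le\kappa_{J,c}(\sigma_j)\le k$, Menger's theorem gives a set $C_j$ of at most $k$ nodes in $I_j$ that meets every path of $G_{J,c}$ crossing $I_j$. It has exactly one node on each of our $k$ paths. Add all the $C_j$ to $F$. The wire of $a\in C_j$ follows its path up to the node just before $C_{j+1}$, or to the end of $I$ if $j=q$.

At the end, $F$ is finite and $|Z|\le3\ep$. The wires are pairwise disjoint, since distinct windows are disjoint and so are the graphs $G_{J,c}$ within one window.

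\begin{claim}\label{cl:deliver}
For the final $F$ and $Z$, if $v\notin F$ and $a\in A_F(v)$, then $\gamma_Z(W_a,v)=0$.
\end{claim}

\begin{IEEEproof}
Fix a path from $a$ to $v$ containing no other key node. The layers outside the windows form finitely many intervals, with positions in $Z_0$. So a segment of the path whose interior meets no block has cost zero. It is therefore enough to treat the case in which $v$ lies in a block $\beta=\Pi_c\cap I$. We use induction on $\beta$ and prove the claim for the set $Z$ as it stands just after $\beta$ is processed.

The node $a$ cannot have been added at a later block. A later window is impossible, and a later class of the same window would give a path within $J$ against the topological order.

If $a$ was added at $\beta$, put $u=a$. Otherwise $a$ was a key node before $\beta$ was processed, and we let $u$ be the first node of the path in $\beta$. In that case, apply the induction hypothesis to the last earlier node of the path that lies in a block, or start from $a$ if there is no such node after $a$. This gives $\gamma_Z(W_a,u)=0$, already before $\beta$ is processed.

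If $|[t(u),t(v)]\setminus Z|=0$, the rest of the path has cost zero and we are done. Assume this measure is positive, and fix $\theta>0$.

\emph{Slack block.} Take $i\in c$ with $I\setminus Z_0\subset S_i$. Choose $x$ before $y$ on $\Pi_i$, between the positions of $u$ and $v$, so that both $[t(u),t(x)]$ and $[t(y),t(v)]$ have measure in $(0,\theta)$ outside $Z$. By Claim \ref{cl:move}, we can go from $u$ to $x$ and from $y$ to $v$, each at cost less than $\theta$. By Claim \ref{cl:slack}, going from $x$ to $y$ costs nothing.

\emph{Tight block.} The segment from $u$ to $v$ lies in $G_{J,c}$ and contains no key node other than possibly $a$. We claim that
\begin{equation}\label{eq:cover}
[t(u),t(v)]\setminus Z\subset\overline{\{t(x):x\in G_{J,c}\cap I,\ \gamma_Z(W_a,x)=0\}}.
\end{equation}
If $a\in C_j$, the segment cannot cross $I_{j+1}$. The wire $W_a$ runs up to that zone, or to the end of $I$ if $j=q$. Since the zones lie in $Z$, the nodes of $W_a$ give \eqref{eq:cover}.

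If $a$ is an earlier key node, the segment crosses no zone, so it lies in one extended cell. This extended cell contains $t(u)\in E_a$, so the cell meets $E_a$. The part of the extended cell outside $Z$ is therefore contained in $E_a$, which again gives \eqref{eq:cover}.

By \eqref{eq:cover}, there is $x\in G_{J,c}\cap I$ with $\gamma_Z(W_a,x)=0$ and $0<|[t(x),t(v)]\setminus Z|<\theta$. Claim \ref{cl:move} gives a path from $x$ to $v$, whose cost is less than $\theta$.

In both cases $\theta$ was arbitrary, so $\gamma_Z(W_a,v)=0$.
\end{IEEEproof}

\subsection{Completing the modes}

There are finitely many pairs $(v,a)$ with $v$ a helper and $a\in A_F(v)$. By Claim \ref{cl:deliver}, we can choose a list of delivery paths and a step function for each pair, so that the integrals outside $Z$ sum to at most $\ep$. Our modes are all the combinations of one path from each list. Let $\phi_1$ be the sum of the step functions, truncated at $1$. It bounds the fraction of modes in which a node of $U\setminus H$ lies on a delivery path, and
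\[
\int\phi_1\le|Z|+\ep\le4\ep .
\]

It remains to choose the intervals of M3, which will be common to all the modes. For wires $W\ne W'$, let $R_{WW'}$ be the closed set of positions every neighborhood of which contains an edge from $W$ to $W'$. By the density theorem, for almost every $t$, all sufficiently short intervals $I$ around $t$ have the following properties.
\begin{itemize}
\item They avoid the finitely many layers forbidden by M3.
\item They contain an edge from $W$ to $W'$ only if $t\in R_{WW'}$.
\item If the last fraction $\ep$ of $I$ is split into $|F|$ equal parts, the interior of each part contains an edge from $W$ to $W'$ whenever $t\in R_{WW'}$.
\end{itemize}
Write $I=[\ell,\ell']$. Choose $\ell''$ before its last fraction $\ep$, but within its last fraction $2\ep$. A sequence of contacts can be shortened to fewer than $|F|$ contacts, and these can be repeated in order in the successive parts. Thus M3 holds.

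By Vitali's theorem, finitely many disjoint such intervals cover all but measure $\ep$ of $[0,\tau]$. Let $\phi_2$ equal $0$ strictly between each $\ell$ and its $\ell''$, and $1$ elsewhere. Then $\int\phi_2\le3\ep$, and wires boost nodes only where $\phi_2=1$.

No node of $H$ is boosted, since it can only be the first node of a wire or delivery path. So we may take $\phi=\min(1,\phi_1+\phi_2)$ and set it to zero on the heavy layers. Property (i) holds, and by \eqref{eq:int} the sum in (ii) has limit at most $8\ep<\ep_0$. This contradiction proves Lemma \ref{lem:key}. \hfill\IEEEQED

\section{Conclusion}\label{sec:concl}

For any fixed number of flows, the size of a layered network is not what makes its degrees-of-freedom hard to determine. Up to any prescribed accuracy, boundedly many nodes account for the whole region, and boundedly many relays per layer achieve it. The proof never needs to know what an optimal code looks like. It transfers whichever code is best for the condensed network.

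The result is approximate, and in this respect it is weaker than the two-flow classification of \cite{SA}. We do not know whether there are finitely many regions for each $K\ge3$, or whether some bounded key set always gives the exact region. It would also be useful to have an explicit bound on $f(K,\ep)$ and to determine the regions of small condensed networks.

Layering is used twice. It allows the hops to be simulated one at a time, and it puts all paths on a common axis of positions. Networks with links between non-adjacent layers would require replacements for both.

\appendix[Proof of Lemma \ref{lem:model}]

We use the extremality theorem of Kleinbock and Margulis \cite{KM}, together with Khintchine's transference principle \cite[Ch.~V]{Cassels}. They give the following for almost all $h$. If $T_1,\dots,T_m$ are distinct nonconstant monomials in $h$ and $\eta>0$, there is $c>0$ such that
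\begin{align}
\Big|q_0+\sum_jq_jT_j\Big|&\ge c\,\big(\max_j|q_j|\big)^{-m-\eta},\label{eq:d1}\\
\max_j\|qT_j\|&\ge c\,|q|^{-1/m-\eta}\label{eq:d2}
\end{align}
for all nonzero integer vectors $(q_0,\dots,q_m)$ and nonzero integers $q$. Here $\|\cdot\|$ is the distance to the nearest integer.

We also use a standard outer code. A code with message sets $\mathcal M_i$ and error probability $P_e$ defines a memoryless channel from messages to estimates. By Fano's inequality, independent random codebooks achieve $(1-P_e)\log|\mathcal M_i|-1$ bits per block on this channel, with vanishing error. So small error probability is enough.

The implications (a)$\Rightarrow$(a$'$) and (b)$\Rightarrow$(c) are immediate. If no edge carries a gain, all rates are zero. Otherwise let $\Delta$ be the largest number of transmitters heard by one antenna, and let $\mu=\prod_eN_e$.

\subsection{From the polynomial network to the Gaussian network}

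We prove (c)$\Rightarrow$(a). Put $\mu'=\prod_e(N_e+1)$ and $Q=\lfloor P^{1/(2\mu'+4)}\rfloor$. Each node chooses a polynomial $x$ of degree less than $N_e$ in each variable, with integer coefficients in $[0,Q)$. It transmits $c'\sqrt P\,x(h)/Q$, where the constant $c'$ ensures the power constraint.

Up to this scaling and noise, each antenna receives the value at $h$ of a polynomial with at most $\mu'$ monomials and coefficients in $[0,\Delta Q)$. By \eqref{eq:d1}, distinct polynomials give received points at distance at least a constant times $\sqrt P\,Q^{-\mu'-1}$. This tends to infinity, so all coefficients are decoded with probability tending to one.

Let each transmitted coefficient consist of $j=\lfloor\log Q/\log(\Delta p)\rfloor$ digits in base $\Delta p$, each in $\{0,\dots,p-1\}$. No carries occur. Reducing the received digits modulo $p$ gives $j$ uses of the polynomial network from one Gaussian use. We run a code of length $j$ and apply the outer code. As $P\to\infty$, normalized rates are multiplied by
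\[
\frac{\mu}{\mu'+2}\cdot\frac{\log p}{\log(\Delta p)},
\]
which tends to one as $p$ and all $N_e$ grow.

\subsection{From the Gaussian network to the field network}

Fix large $N_e$, and put $\nu_e=N_e-2$ and $m=\prod_e\nu_e-1$. Let
\[
P=Q^2/\log Q,\qquad Q\le p^{m-1}\le2^mQ .
\]
For (a)$\Rightarrow$(b), we are given a large $p$ and take $Q=p^{m-1}$. For (a$'$)$\Rightarrow$(c), we are given a large $P$ and choose $p$ by Bertrand's postulate. Take a Gaussian code at power $P$, with large length $n$ and small error probability. We simulate it layer by layer. Constants below do not depend on $p$ or $n$.

For each transmitted symbol $X_u$, let $X'_u=X_u$ if $|X_u|\le Q$, and $X'_u=0$ otherwise. Node $u$ sends
\[
x_u=\sum_{0\le s\le\nu}\lfloor p\,h^sX'_u\rfloor\,\alpha^{\nu-s}\in\F,
\]
where $s$ is a multi-index. Let $Y'=\sum_uh_{uv}X'_u$ be the noiseless sum at an antenna. For $0\le s_e<\nu_e$, the coefficient of $\alpha^{\nu-s}$ in the received field element is
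\[
\sum_u\lfloor p\,h^sh_{uv}X'_u\rfloor\bmod p .
\]
The same holds for a helper's antenna, with gain $1$. The receiver thus knows $h^sY'$ modulo $1$, to within $\Delta/p$, for the constant monomial and $m$ others.

Two values of size $O(Q)$ consistent with these data differ by $q+O(1/p)$, where the integer $q$ satisfies $|q|=O(p^{m-1})$ and $\|qh^s\|=O(1/p)$ for all these $s$. Apply \eqref{eq:d2} with $1/m+\eta=1/(m-\frac12)$. It forces $q=0$ for large $p$. So the receiver knows $Y'$ to within $O(1/p)$.

We correct the remaining error with a little side information. As in \cite{SA}, split the noise of each antenna into independent equal-variance parts $Z_{uv}$, one for each link. Write the contribution of a link as
\[
\lfloor h_{uv}X_u\rfloor+\big(\{h_{uv}X_u\}+Z_{uv}\big),
\]
where $\{\cdot\}$ is the fractional part. For each symbol, $u$ sends three items over this link.
\begin{itemize}
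\item It sends $\{h_{uv}X'_u\}$ to precision $1/(4\Delta)$. With $Y'$, these values determine the integer $\sum_u\lfloor h_{uv}X'_u\rfloor$.
\item It indicates whether $|X_u|>Q$ and, if so, sends $\lfloor h_{uv}X_u\rfloor$. Averaged over the block, this takes $O(1+P\log Q/Q^2)=O(1)$ bits in expectation.
\item It specifies an exact sample of $\{h_{uv}X_u\}+Z_{uv}$ by rejection sampling from shared randomness, as in \cite{HJMR}. The densities of $x+Z_{uv}$, $0\le x\le1$, are bounded by a constant times the Laplace density. So the index of the accepted Laplace sample has bounded mean.
\end{itemize}
The receiver now has a sample with exactly the conditional law of the Gaussian output. An antenna with no incoming link generates its own noise.

The side information has expected length $O(n)$ bits per link. Reserve $\lceil n/\sqrt{\log p}\rceil$ additional slots for each link, in which its transmitter is the only active node of its layer. By Markov's inequality, the probability of any overflow is $O(1/\sqrt{\log p})$. Until an overflow occurs, the simulation has the law of the Gaussian code.

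Fix all shared and private randomness to values for which the error probability is at most its average, and apply the outer code. As $p\to\infty$, the overhead vanishes and $\frac12\log P/\log|\F|\to(m-1)/\mu$. This ratio tends to one as $\min_eN_e\to\infty$, which proves both implications. \hfill\IEEEQED

\end{document}
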